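\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\<{\leqslant}
\def\>{\geqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\O{\Omega}
\def\s{\sigma}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\ZZ{\mathbb Z}
\def\CC{\mathcal C}
\def\MM{\mathcal M}
\def\ev{{\rm ev}}
\def\od{{\rm odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\newcommand{\qi}[1]{\langle #1\rangle}


\begin{document}
\title[Tensor product rules for Drinfeld doubles of rank one]
{Tensor product rules for Drinfeld doubles of pointed rank one Hopf algebras}
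\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}. 16T05, 16G60, 18M15}
\keywords{Drinfeld double, pointed Hopf algebra, Green ring, band module, representation type}

\begin{abstract}
In this paper, we decompose the tensor product of any two finite dimensional indecomposable modules,
projective summands included, over the Drinfeld double of any finite dimensional pointed rank one
Hopf algebra in characteristic zero. The group of group-like elements need not be abelian.
The rules follow from a reduction to the exterior algebra on two generators, which holds for
Yetter--Drinfeld modules of rank one in any semisimple braided tensor category.
We also prove that, for cocycle deformations of finite dimensional bosonized Nichols algebras over finite groups,
the double is wild in every higher rank.
\end{abstract}
\maketitle

\section{\bf Introduction}\label{s1}

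The Green ring of a Hopf algebra records how tensor products of indecomposable modules split.
When there are infinitely many indecomposable modules, its structure constants are known only in
special cases, and often only modulo the projective modules.

Conlon \cite{Co} treated the Klein four-group in characteristic two.
Cibils \cite{Cib} solved the problem for the generalized Taft algebras, and Wang, Li and Zhang
\cite{WLZ1, WLZ2} described the Green rings of the pointed rank one Hopf algebras, which have finite
representation type. Kondo and Saito \cite{KS} found the rules for the restricted quantum group of
$\mathfrak{sl}_2$, and Sun, Chen and Zhang \cite{SCZ1} found them for a small quasi-quantum group.
For the Drinfeld double of the Taft algebra $H_n(q)$, the complete rules are due to Chen \cite{Ch} when
$n=2$, and to Chen, Mohammed and Sun \cite{CMS} when $n>2$. The resulting Green ring is presented in
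\cite{SMLC}. Erdmann, Green, Snashall and Taillefer \cite{EGST1, EGST2} determined all tensor products
over the doubles of the generalized Taft algebras up to projective summands.

The generalized Taft algebras and the Radford algebras are pointed of rank one. Krop and Radford \cite{KR}
classified all such Hopf algebras $H$ in characteristic zero. When the group $G$ of group-like
elements is abelian, they described the simple and the projective $D(H)$-modules.
Still for abelian $G$, Pereira \cite{Pe} studied when a product of two simple modules is semisimple,
and Sun, Chen and Zhang \cite{SCZ2}, extending \cite{SC}, classified the indecomposable modules.
Semikhatov \cite{Se} studied fusion in terms of Yetter--Drinfeld modules over a rank one Nichols algebra.
This leaves two questions. What are the full tensor product rules over $D(H)$ for an arbitrary $H$ of rank one?
Are there other pointed Hopf algebras for which one can expect such rules?

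In this paper, we answer the first question for every finite group $G$, in both the nilpotent and the
non-nilpotent case. More generally, we work over any semisimple braided tensor category $\CC$;
the case of $D(H)$ is $\CC={\rm mod}\,D(kG)$. Apart from the simple projective modules, every indecomposable module
has the form $\Phi(E,S)$, where $E$ is a graded module over the exterior algebra on two generators and $S$ is an
object of $\CC$. For band modules, $S$ carries an additional periodic structure.
Our main result, Theorem \ref{5.1}, is an isomorphism
$$\Phi(E,S)\ot\Phi(E',S')\cong\Phi(E\ot E',S*S')\oplus\Pi,$$
together with a twisted version for two band modules. Here $S*S'$ is a truncated Clebsch--Gordan product in
$\CC$, and $\Pi$ is an explicit projective module that depends only on the composition factors of the two
modules. The proof does not use the rules of \cite{Ch, CMS, EGST2}, so it gives a new proof of them as well.
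For the second question, we show that the double of a cocycle deformation of a finite dimensional
$\mathfrak B(V)\#kG$ is wild whenever $\dim V\>2$ and ${\rm char}\,k=0$. This settles the question for abelian $G$.
For non-abelian $G$, we have not removed the cocycle deformation hypothesis from this last result.

Section \ref{s2} fixes the categories and computes tensor products over the exterior algebra.
Section \ref{s3} proves the main formula for graded modules.
In Section \ref{s4}, we pass from graded modules to an arbitrary $\CC$ and classify the indecomposable modules.
Section \ref{s5} lists all decomposition rules, and Section \ref{s6} deals with higher rank.

\section{\bf Preliminaries}\label{s2}

Let $k$ be an algebraically closed field and $q\in k$ a root of unity of order $n\>2$.
Put $(i)_q=(q^i-1)/(q-1)$, $\mu_n=\{q^i\mid i\in\ZZ\}$ and $\ZZ_n=\ZZ/n\ZZ$.
Modules have finite length unless we say otherwise, and $\O$ is the syzygy functor.
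We write $M\equiv N$ if $M$ and $N$ become isomorphic after adding projective summands.
Our general references are \cite{ARS, EGNO}.

\subsection{Yetter--Drinfeld modules of rank one}\label{s2.1}

Let $\CC$ be a semisimple braided tensor category over $k$ with braiding $c$. It may have infinitely many
simple objects. We abbreviate $S\ot S'$ to $SS'$ in $\CC$. Let $X$ be an invertible object with $c_{X,X}=q$,
and put $Z=X^n$. {\it If $Z$ has finite order $m$, we assume that $m\neq0$ in $k$.}
We suppress associativity constraints and identify $X^iX^j$ with $X^{i+j}$ for $i,j\in\ZZ$.
This can be done coherently because $H^3(\ZZ,k^\times)=0$. Then $c_{X^i,X^j}=q^{ij}$.

Let $\MM=\MM(\CC,X)$ be the category of Yetter--Drinfeld modules over the Nichols algebra
$\mathfrak B(X)=\oplus_{i=0}^{n-1}X^i$ in $\CC$. We call its objects {\it modules}.
An action and a coaction of $\mathfrak B(X)$ are determined by their components of degree one.
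Thus a module is an object $M\in\CC$ with morphisms $x:XM\ra M$ and $y:M\ra XM$ whose $n$-th iterates vanish, such that
\begin{equation}\label{e2.1}
y\circ x-q(1_X\ot x)(1_X\ot y)=1-c_{M,X}c_{X,M}.
\end{equation}
On $M\ot N$ these morphisms are
\begin{equation}\label{e2.2}
x\ot1+(1\ot x)(c_{X,M}\ot1)\quad\text{and}\quad y\ot1+(c_{M,X}\ot1)(1\ot y).
\end{equation}
The category $\MM$ is rigid and braided \cite{Be}. Hence its projective objects are injective and form a
tensor ideal \cite[Propositions 4.2.12 and 6.1.3]{EGNO}.

An object $S\in\CC$ has {\it weight} $\la\in k^\times$ if $c_{S,X}c_{X,S}=\la$. Every simple object has a
weight, weights multiply under tensor products, and $X$ has weight $q^2$. We call $\la$ {\it regular} if
$\la=q^{1-l}$ with $1\<l<n$, and then put $\ell(\la)=l$. For all other $\la$, put $\ell(\la)=n$.
Given $\la,\la'$ with $l=\ell(\la)$ and $l'=\ell(\la')$, let
\begin{align*}
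I=I(l,l')&=\{j\mid \max(0,l+l'-n)\<j<\min(l,l')\},\\
J=J(\la,\la')&=\{j\mid 0\<j<\min(l,l'),\ j+\ell(\la\la'q^{2j})\>n\}.
\end{align*}
Note that $I$ is empty unless both weights are regular. If $\la,\la'\in\mu_n$ and $t=l+l'-n-1$, then
$J=\{j\>0\mid t/2\<j\<t\}$. For $S$ and $S'$ of weights $\la$ and $\la'$, define
\begin{equation}\label{e2.3}
S*S'=\oplus_{j\in I}X^jSS',\qquad S\diamond S'=\oplus_{j\in J}X^jSS'.
\end{equation}
If $\la$ is regular, we call $S$ regular and put $\s S=X^lS$ and $\s^{-1}S=X^{l-n}S$.
Both have weight $q^{1-(n-l)}$, and $\s^2S=ZS$. We extend $*$, $\diamond$ and $\s$ additively.

\subsection{Drinfeld doubles of pointed rank one Hopf algebras}\label{s2.2}

Let $G$ be a finite group with $|G|\neq0$ in $k$, let $a\in G$ be central, and let $\chi:G\ra k^\times$ be a
character with $\chi(a)=q$. Let $\mu\in k$, where $\mu=0$ unless $\chi^n=1$.
The Hopf algebra $H_\mu$ is generated by the Hopf subalgebra $kG$ and an element $u$, with
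$$gu=\chi(g)ug\ \ (g\in G),\qquad u^n=\mu(1-a^n),\qquad \Delta(u)=u\ot1+a\ot u.$$
In characteristic zero, every finite dimensional pointed Hopf algebra of rank one has this form \cite{KR}.

\begin{proposition}\label{2.1}
Let $\CC$ be the category of Yetter--Drinfeld modules over $kG$, and let $X$ be the one dimensional object of
degree $a$ and character $\chi$. Then ${\rm mod}\,D(H_\mu)$ is tensor equivalent to $\MM(\CC,X)$.
\end{proposition}

\begin{proof}
The category ${\rm mod}\,D(H_\mu)$ is equivalent to that of Yetter--Drinfeld modules over $H_\mu$, which is the center
of the category of $H_\mu$-comodules. We have $H_0=\mathfrak B(X)\#kG$, and Yetter--Drinfeld modules over
this biproduct are the same as Yetter--Drinfeld modules over $\mathfrak B(X)$ in $\CC$ \cite{Be}.

For general $\mu$ we use a standard deformation argument (cf.\ \cite{Ma}). Let $A$ be the skew group algebra
$k[w]/(w^n-\mu)\rtimes G$, where $gw=\chi(g)wg$. By the $q$-binomial formula, the rules
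$g\mapsto g\ot g$, $w\mapsto u\ot1+a\ot w$ and $w\mapsto w\ot1+a\ot u$ make $A$ an $(H_\mu,H_0)$-bicomodule
algebra. On either side, the map $u^ig\mapsto w^ig$ is colinear, and it is convolution invertible
because it is so on the coradical. Hence $A$ is a bi-Galois object, and the comodule categories of
$H_\mu$ and $H_0$ are tensor equivalent by \cite{Sc}. So are their centers.
\end{proof}

In this case, a simple object of $\CC$ is given by an element $g\in G$ and an irreducible representation $\psi$
of its centralizer. Its weight is the scalar $\chi(g)\psi(a)$, and $X$ sends $(g,\psi)$ to $(ag,\chi\psi)$.
The order $m$ of $Z=(a^n,\chi^n)$ divides $|G|$.

\subsection{Modules over the exterior algebra}\label{s2.3}

Let $\La=k\langle\xi,\zeta\rangle/(\xi^2,\zeta^2,\xi\zeta+\zeta\xi)$, with $\deg\xi=1$ and $\deg\zeta=-1$.
All $\La$-modules are graded by $\ZZ$ or by $\ZZ_2$. We put $E[r]_i=E_{i-r}$ and
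$\ch E=\sum_r(\dim E_r)z^r$, where $z^2=1$ in the second case. For $f=\sum f_rz^r$ with $f_r\>0$, let
$f\La=\oplus_rf_r\La[r]$. Tensor products are defined by
$\xi(e\ot e')=\xi e\ot e'+(-1)^{\deg e}e\ot\xi e'$, and likewise for $\zeta$.
We call $E=E_\ev\oplus E_\od$ a {\it Kronecker module} if $\xi$ and $\zeta$ vanish on $E_\od$.

For $s\>1$ and $\eta\in k$, let $E_s(\eta)$ be the Kronecker module whose even and odd parts are copies of
$k[\theta]/(\theta-\eta)^s$, with $\xi=1$ and $\zeta=\theta$ on the even part. Interchanging $\xi$ and
$\zeta$ in $E_s(0)$ gives $E_s(\infty)$. We grade $E_s^+=E_s(0)$ and $E_s^-=E_s(\infty)$ by $\ZZ$,
placing the even element $1$ in degree $0$. Put
$$\qi{b}=z^{b-1}+z^{b-3}+\cdots+z^{1-b},\qquad p_s^\pm=1+z^{\mp2}+\cdots+z^{\mp2(s-1)},$$
with $\qi0=p_0^\pm=0$. Then
\begin{equation}\label{e2.4}
\ch\La=2+z+z^{-1},\quad \ch\O^bk=\qi{|b|+1}+\qi{|b|},\quad \ch E_s^\pm=(1+z^{\pm1})p_s^\pm.
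\end{equation}
The kernel of the free cover of $E_s(\eta)$ is generated by the elements $\zeta\ot e-\xi\ot\theta e$.
It follows that $\O E_s(\eta)\cong E_s(\eta)[-1]$ and $\O E_s^\pm\cong E_s^\pm[\mp1]$.

By Kronecker's theorem on matrix pencils, the indecomposable $\La$-modules are the shifts of $\La$, of
$\O^bk$ with $b\in\ZZ$, of $E_s^\pm$ and, in the $\ZZ_2$-graded case, of $E_s(\eta)$ with $\eta\in k^\times$.
In particular, a non-free indecomposable module has radical square zero, has its top in a single parity, and
is of the form $\O^bE$ for some Kronecker module $E$.

The next lemma is a graded form of the rules in \cite{Ch, Co}. For $|b|\>|b'|$, put
$$f_{b,b'}=f_{b',b}=\begin{cases}\qi{|b|}\qi{|b'|},& bb'\>0,\\ \qi{|b|+1}\qi{|b'|},& bb'<0,\end{cases}
\qquad f_b^\pm=\begin{cases}z^{\pm1}\qi{b},& b\>0,\\ \qi{-b},& b<0.\end{cases}$$

\begin{lemma}\label{2.2}
Let $b,b'\in\ZZ$ and $s,s'\>1$.\\
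$(1)$ $\O^bk\ot\O^{b'}k\cong\O^{b+b'}k\oplus f_{b,b'}\La$.\\
$(2)$ $\O^bk\ot E_s^\pm\cong E_s^\pm[\mp b]\oplus f_b^\pm p_s^\pm\La$.\\
$(3)$ $E_s^\pm\ot E_{s'}^\pm\cong E_s^\pm[\pm1]\oplus E_s^\pm[\mp2(s'-1)]\oplus p_s^\pm p_{s'-1}^\pm\La$ if $s\<s'$.\\
$(4)$ $E_s^+\ot E_{s'}^-\cong p_s^+p_{s'}^-\La$, and $E_s(\eta)\ot E_{s'}(\eta')\cong ss'\La$ for distinct
$\eta,\eta'\in k\cup\{\infty\}$.\\
For $\ZZ_2$-graded modules, $(2)$ and $(3)$ also hold with $E_s(\eta)$ in place of $E_s^+$, for any $\eta\in k$.
\end{lemma}

\begin{proof}
The tensor product is exact, and free modules form a tensor ideal. Hence $\O^bk\ot E\equiv\O^bE$.
A free $\ZZ$-graded module is determined by its character, so (1) and (2) follow from \eqref{e2.4}.

For (3), we may take the upper signs by symmetry. Let $U=k[\theta,\theta']/(\theta^s,\theta'^{s'})$.
The tensor product has top, middle and bottom layers $U$, $U\oplus U$ and $U$, with
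$$\xi e=(e,e),\quad \zeta e=(\theta e,\theta'e),\quad \xi(e,e')=e'-e,\quad \zeta(e,e')=\theta e'-\theta'e.$$
Thus $\xi\zeta$ acts on the top layer as $\delta=\theta'-\theta$. A graded complement of $\ker\delta$ in that layer
generates a free submodule, which splits off. In the quotient, $\ker\delta\oplus\xi(\ker\delta)$ is a
submodule. A graded complement of $\xi(\ker\delta)$ in the middle layer, together with the bottom layer, is a
complementary submodule. The latter is isomorphic to the quotient of the tensor product by the submodule that the top
layer generates, which is ${\rm coker}\,\delta\oplus{\rm coker}\,\delta$. On both summands $\xi=1$ and
$\zeta=\theta$. Now $\ker\delta$ and ${\rm coker}\,\delta$ are isomorphic to $k[\theta]/(\theta^s)$, with
generators $\sum_{i+j=s'-1}\theta^i\theta'^j$ and $1$. This proves (3).

In (4), $\xi\zeta$ acts on the top layer as $\theta'-\theta$ or as $\pm(1-\theta\theta')$, and this map is
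invertible. So the top layer generates a free submodule of full dimension.
The last assertion follows by twisting with the automorphism $\xi\mapsto\xi$, $\zeta\mapsto\zeta+\eta\xi$, which respects tensor products.
\end{proof}

\section{\bf Tensor product of two graded modules}\label{s3}

In this section, we prove the main formula in two special categories. A Casimir operator separates the part of a
tensor product that is projective for formal reasons. We then identify the remaining part with a tensor product over $\La$.

A {\it graded module of weight} $\la$ is a vector space $W$, graded by $\ZZ$ or by $\ZZ_n$, with operators $x$ and $y$ of
degrees $1$ and $-1$ such that
\begin{equation}\label{e3.1}
x^n=y^n=0,\qquad yx-qxy=1-\la q^{2i}\ \text{ on }W_i.
\end{equation}
In the $\ZZ_n$-graded case we require $\la\in\mu_n$. If $W'$ has weight $\la'$, then $W\ot W'$ has weight $\la\la'$, with
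\begin{equation}\label{e3.2}
x=x\ot1+q^i(1\ot x),\qquad y=y\ot1+\la q^i(1\ot y)\quad\text{ on }W_i\ot W'.
\end{equation}
These are \eqref{e2.1} and \eqref{e2.2} for vector spaces graded by $\ZZ\times k^\times$ or by $\ZZ_n\times\mu_n$,
with $X$ of degree $(1,1)$ and the braiding given by $((i,\la),(j,\la'))\mapsto q^{ij}\la^j$.
So Subsection \ref{s2.1} applies. The shift $W[j]$ has weight $\la q^{-2j}$, and is the product of $W$ with a one
dimensional module. Throughout, $\ZZ$-graded modules are paired with $\ZZ$-graded $\La$-modules, and
$\ZZ_n$-graded modules with $\ZZ_2$-graded $\La$-modules.

\subsection{Blocks}\label{s3.1}

Put $\a_j(\la)=(j)_q(1-\la q^{j-1})$. Let $L(\la)$ be the simple graded module with basis
$v_0,\dots,v_{\ell(\la)-1}$, where $\deg v_j=j$, $xv_j=v_{j+1}$, $yv_j=\a_j(\la)v_{j-1}$ and $v_{\ell(\la)}=0$.
Write $L_l=L(q^{1-l})$ for $1\<l\<n$.

Let $W$ have weight $\la$. Put $\g_i=q^{-i}+\la q^{i-1}$, and let $C$ act on $W_i$ as $(q-1)q^{-i}xy+\g_i$.
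By \eqref{e3.1},
\begin{equation}\label{e3.3}
xy|_{W_i}\ \text{ and }\ yx|_{W_{i-1}}\ \text{ are both given by }\ \frac{q^i}{q-1}(C-\g_i).
\end{equation}
Hence $C$ commutes with $x$ and $y$, and $x^ny^n=0$ gives $\prod_{i\in\ZZ_n}(C-\g_i)=0$.
The modules of weight $\la$ on which $C-\g$ is nilpotent form a direct factor of the category. We call it a {\it block}, and
we call the integers $i$ with $\g_i=\g$ its {\it walls}. We have $\g_i=\g_j$ if and only if $q^i=q^j$ or
$\la q^{i+j-1}=1$. So the walls of a block form one or two classes modulo $n$.

For $1\<l<n$, put $\kappa_l=q^{1-l}(l)_q$; this scalar already governs the band parameters in \cite{CMS}.
Note that $\kappa_{n-l}=-q^l\kappa_l$. Let $w_{2i}=in$, $w_{2i+1}=in+l$ and $l_r=w_{r+1}-w_r$.
For a $\La$-module $E$, put
$$\Phi_l(E)=\oplus_r\oplus_{j=0}^{l_r-1}E_r\ot v_j,\qquad \deg(E_r\ot v_j)=w_r+j.$$
For $e\in E_r$, define
\begin{equation}\label{e3.4}
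\begin{aligned}
x(e\ot v_j)&=\begin{cases}e\ot v_{j+1},& j<l_r-1,\\ \xi e\ot v_0,& j=l_r-1,\end{cases}\\
y(e\ot v_j)&=\begin{cases}(\a_j(q^{1-l_r})+q^j\kappa_{l_r}\xi\zeta)e\ot v_{j-1},& j>0,\\
\kappa_{l_r}\zeta e\ot v_{l_{r-1}-1},& j=0.\end{cases}
\end{aligned}
\end{equation}
Then $\Phi_l(k)=L_l$, $\Phi_l(E[1])=\Phi_{n-l}(E)[l]$ and $\Phi_l(E[2])=\Phi_l(E)[n]$.
The structure of the blocks is well known (cf.\ \cite{EGST1}), but we need this particular equivalence.

\begin{proposition}\label{3.1}
Consider a block of weight $\la$, allowing modules of any dimension.\\
$(1)$ If its walls form one class, then it is semisimple. Its simple modules are the $n$-dimensional modules
$L(\la q^{2i})[i]$, where $i$ is a wall.\\
$(2)$ If its walls are the classes of $i$ and $i+l$, where $1\<l<n$, then $E\mapsto\Phi_l(E)[i]$ is an
equivalence from the category of $\La$-modules onto the block.
\end{proposition}

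\begin{proof}
By \eqref{e3.3}, the maps $x$ and $y$ between $W_{i-1}$ and $W_i$ are bijective if $i$ is not a wall.
In case (1), $C=\g$, and $x^n=y^n=0$ forces both maps to vanish at the walls. This proves (1).

In case (2), we shift so that $i=0$, and then $\la=q^{1-l}$. Put $\nu=C-\g$, so that $\nu^2=0$.
Let $E_r=W_{w_r}$, and write $e\ot v_j=x^je$ for $e\in E_r$ and $0\<j<l_r$. Define $\xi$ and $\zeta$ by the
second line of each formula in \eqref{e3.4}. Applying \eqref{e3.3} at $w_r$ and at $w_{r+1}$ gives
$$\kappa_{l_r}\xi\zeta=\frac{q^{w_r}\nu}{q-1},\qquad \kappa_{l_{r+1}}\zeta\xi=\frac{q^{w_{r+1}}\nu}{q-1}\quad\text{ on }E_r.$$
Since $\kappa_{l_{r+1}}=-q^{l_r}\kappa_{l_r}$, we get $\xi\zeta+\zeta\xi=0$. Applying \eqref{e3.3} at $w_r+j$ gives
the remaining formula in \eqref{e3.4}. Each of $x^n$ and $y^n$ crosses exactly two walls, and all its other steps
are invertible polynomials in $\nu$. So $x^n=y^n=0$ is equivalent to $\xi^2=\zeta^2=0$.

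Conversely, given a $\La$-module $E$, define $\nu$ by the first equation above. Then \eqref{e3.3} holds on
$\Phi_l(E)$ with $C=\g+\nu$, and it implies the commutation relation in \eqref{e3.1}.
The two constructions are mutually inverse functors.
\end{proof}

Hence $L(\la)$ has a projective cover $P(\la)$, which is projective even among modules of any dimension.
It equals $\Phi_{\ell(\la)}(\La)$ if $\la$ is regular, and $L(\la)$ otherwise.

\subsection{Tensor product of two simple modules}\label{s3.2}

For $\ZZ_n$-graded modules, the following result is known from \cite{EGST1}; see also \cite[Proposition 3.1]{CMS}.

\begin{proposition}\label{3.2}
For all weights $\la$ and $\la'$,
$$L(\la)\ot L(\la')\cong\big(\oplus_{j\in I}L(\la\la'q^{2j})[j]\big)\oplus\big(\oplus_{j\in J}P(\la\la'q^{2j})[j]\big).$$
\end{proposition}

\begin{proof}
It suffices to treat $\ZZ$-graded modules. Write characters in a variable $z$, and put $[l]=1+z+\cdots+z^{l-1}$.
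Then $\ch L(\la)=[\ell(\la)]$, and $\ch P(\la)=(1+z^{\ell(\la)-n})[n]$ for regular $\la$. For a fixed weight, the
characters of the simple modules are linearly independent, and so are those of the indecomposable projective modules.

First let $\la,\la'\in\mu_n$. For $1\<i<n$, the composition factors of $L_2\ot L_i$ are $L_{i+1}$ and $L_{i-1}[1]$,
where $L_0=0$. They lie in different blocks, so the product is their direct sum. In the Green ring modulo
projectives, let $z$ act as the shift, and define $e_0=0$, $e_1=1$ and $e_{i+1}=L_2e_i-ze_{i-1}$.
Then $e_i$ is the class of $L_i$ for $i\<n$, and $e_n=0$. The recursion gives
$$e_le_{l'}=\sum_{0\<j<\min(l,l')}z^je_{l+l'-1-2j},\qquad e_{n+i}=-z^ie_{n-i}\quad(0\<i\<n).$$
Let $t=l+l'-n-1$. For $0\<j\<t$, the terms indexed by $j$ and $t-j$ cancel, and the term with $2j=t$ is zero.
So the non-projective part is as stated. The projective part has character $\sum_{0\<j\<t}z^j[l+l'-1-2j]$.
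Pairing $j$ with $t-j$, and using $[n+i]+z^i[n-i]=(1+z^i)[n]$, shows that it is as stated too.

Otherwise one factor is projective. So the product is projective, and its character is $\sum_{0\<j<\min(l,l')}z^j[n]$.
If $\la\la'\notin\mu_n$, this gives the claim. If $\la\la'\in\mu_n$, then $l=l'=n$. For $0\<j<n$, define
$0\<j'<n$ by $\la\la'q^{j+j'-1}=1$. Then $j\in J$ if and only if $j'\<j$. The character of $P(\la\la'q^{2j})[j]$ is
$(z^j+z^{j'})[n]$ if $j'<j$, and $z^j[n]$ if $j'=j$. The claim follows.
\end{proof}

\subsection{Tensor product of two modules in non-semisimple blocks}\label{s3.3}

Let $1\<l,l'<n$. Let $\Pi(E,E')$ be the direct sum of the projective parts of $L\ot L'$, where $L$ and $L'$ run over
the composition factors of $\Phi_l(E)$ and $\Phi_{l'}(E')$, counted with multiplicity.

\begin{lemma}\label{3.3}
There are biexact functors $F_j$, $j\in I(l,l')$, such that $\ch F_j(E,E')=\ch E\,\ch E'$ and
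$$\Phi_l(E)\ot\Phi_{l'}(E')\cong\big(\oplus_{j\in I}\Phi_{l+l'-1-2j}(F_j(E,E'))[j]\big)\oplus\Pi(E,E').$$
The summands indexed by $j\in I$ are the components of the product in pairwise distinct blocks.
\end{lemma}

\begin{proof}
The summand $L_{l+l'-1-2j}[j]$ of $L_l\ot L_{l'}$ has walls $j$ and $j^*=l+l'-1-j$. As $j$ runs over $I$,
the numbers $j,j^*$ are distinct and lie between $\max(0,t+1)$ and $n-1$. The projective summands have
walls $j$ and $t-j$ between $0$ and $t$. So each non-projective summand is a whole block component.

Now replace $L_l$ by $\Phi_l(k[1])=L_{n-l}[l]$. The map $j\mapsto l'-1-j$ is a bijection from $I(l,l')$ to $I(n-l,l')$.
Hence the non-projective summands become
$$L_{n-(l+l'-1-2j)}[j^*]=\Phi_{l+l'-1-2j}(k[1])[j],\qquad j\in I(l,l').$$
By the first paragraph, applied to $(n-l,l')$, they are again whole block components. The same holds in the second
variable. Therefore, for all $r$ and $r'$, the component of $\Phi_l(k[r])\ot\Phi_{l'}(k[r'])$ in the $j$-th block is
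$\Phi_{l+l'-1-2j}(k[r+r'])[j]$, and its components in all other blocks are projective.

Define $F_j$ by projecting to the $j$-th block and applying Proposition \ref{3.1}(2).
The rest of the product has a filtration with projective quotients, so it is isomorphic to $\Pi(E,E')$.
\end{proof}

In the next two lemmas, both sides are exact in each variable and send free modules to projective modules.
So they commute with $\O^{\pm1}$ up to $\equiv$. By Subsection \ref{s2.3}, we may therefore assume in the proofs that $E$ and $E'$ are
Kronecker modules.

\begin{lemma}\label{3.4}
$\Phi_1(E)\ot L_l\equiv\Phi_l(E)$ for $1\<l<n$.
\end{lemma}

\begin{proof}
Here $I(1,l)=\{0\}$. Let $F=F_0(E,k)$, and let $\pi$ be the projection onto the block component $\Phi_l(F)$.
Let $A=L_{n-1}[1]$, with basis $u_1,\dots,u_{n-1}$ such that $xu_i=u_{i+1}$ and $yu_i=\a_i(1)u_{i-1}$.
Then $\Phi_1(E)=E_\ev\oplus(E_\od\ot A)$, with $xe=\xi e\ot u_1$ and $ye=\zeta e\ot u_{n-1}$ for $e\in E_\ev$.
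The map $e\mapsto\pi(e\ot v_0)$ identifies $E_\ev$ with $F_\ev$. The block component of the submodule
$E_\od\ot A\ot L_l$ is $E_\od\ot L_{n-l}[l]$. This identifies $E_\od$ with $F_\od$ and shows that $F$ is a Kronecker module.

In degree $n-1$ of the $\ZZ$-graded module $A\ot L_l$, the map $\pi$ is a nonzero linear form $\varphi$ times the last
basis vector of $L_{n-l}[l]$. Since $L_{n-l}[l]$ vanishes in degree $n$, we have $\varphi(y(u_{n-j}\ot v_j))=0$.
For $\varphi_j=\varphi(u_{n-1-j}\ot v_j)$, this reads
$$(1-q^{-j-1})\varphi_j=(1-q^{j-l})\varphi_{j-1},\qquad 1\<j<l.$$
So $\varphi_0\neq0$, and we normalize $\varphi_0=1$. For $e\in E_\ev$, \eqref{e3.2} and the $q$-binomial formula give
\begin{align*}
y(e\ot v_0)&=\zeta e\ot u_{n-1}\ot v_0,\\
x^{n-1}(e\ot v_0)&=\sum_{j=0}^{l-1}(-1)^jq^{-j(j+1)/2}\,\xi e\ot u_{n-1-j}\ot v_j.
\end{align*}
Put $\b_j=(-1)^jq^{-j(j+1)/2}\varphi_j$ and $\b=\sum_{j<l}\b_j$. Applying $\pi$ and comparing with \eqref{e3.4}, we find
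that the generators of $\La$ act on $F$ as $\b\xi$ and $\kappa_l^{-1}\zeta$. The recursion becomes
$$(q^{-j}-q)\b_j=(q^{1-j}-q^{1-l})\b_{j-1},\qquad \b_0=1.$$
Summing over $1\<j<l$ gives $(q^{1-l}-q)\b=1-q$, that is, $\b=\kappa_l^{-1}$.
Rescaling the odd part now yields $F\cong E$.
\end{proof}

\begin{lemma}\label{3.5}
$\Phi_1(E)\ot\Phi_1(E')\equiv\Phi_1(E\ot E')$.
\end{lemma}

\begin{proof}
Write $F=F_0$. This functor commutes with even shifts and with reduction of the grading. Since $\Phi_1(k)$ is the unit
object, $F(E,k)=E$ and $F(k,E')=E'$. Fix an isomorphism $F(k[1],k[1])\cong k[2]$.
The submodules $E_\od$ and $E'_\od$ give a filtration of $F(E,E')$ with layers
$$E_\ev\ot E'_\ev,\qquad (E_\od\ot E'_\ev)\oplus(E_\ev\ot E'_\od),\qquad E_\od\ot E'_\od.$$
Split it as a graded vector space. By parity, $\xi$ and $\zeta$ map each layer into the next one.
The quotients $F(E,E'/E'_\od)$ and $F(E/E_\od,E')$ show that they act on the top layer as
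$\xi\ot1+1\ot\xi$ and $\zeta\ot1+1\ot\zeta$.

The class of $E'$ in $\Ext^1(E'/E'_\od,E'_\od)$ is a combination of the classes of $E_1^+$ and $E_1^-$ and of their even shifts.
Its coefficients are the matrix entries of $\xi$ and $\zeta$. The exact functor $F(k[1],-)$ acts linearly on
$\Ext^1$. It sends the class of $E_1^\pm$ to a multiple of the class of $E_1^\pm[1]$, because the $\ZZ$-graded space
$\Ext^1(k[1],k[1\pm1])$ is one dimensional. Hence $\xi$ and $\zeta$ act on $E_\od\ot E'_\ev$ as
$\b_1(1\ot\xi)$ and $\b_2(1\ot\zeta)$, with scalars independent of $E$ and $E'$. In the same way, they act on
$E_\ev\ot E'_\od$ as $\b_3(\xi\ot1)$ and $\b_4(\zeta\ot1)$.

For $E=E'=\La/{\rm soc}\,\La$, the three relations of $\La$ give
$$\b_1+\b_3=\b_2+\b_4=\b_1+\b_4=\b_2+\b_3=0.$$
Suppose that $\b_1=0$. Then $A\ot\Phi_1(E_1^+)$ is semisimple up to projective summands, where $A=\Phi_1(k[1])$.
Since $A\ot A\equiv L_1[n]$ by Proposition \ref{3.2}, tensoring with $A$ once more shows the same for $\Phi_1(E_1^+)$,
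which is absurd. Thus $\b_3=\b_4=-\b_1=-\b_2\neq0$. Rescaling the bottom layer gives $F(E,E')\cong E\ot E'$.
\end{proof}

\begin{theorem}\label{3.6}
For $1\<l,l'<n$ and all $\La$-modules $E$ and $E'$,
$$\Phi_l(E)\ot\Phi_{l'}(E')\cong\big(\oplus_{j\in I(l,l')}\Phi_{l+l'-1-2j}(E\ot E')[j]\big)\oplus\Pi(E,E').$$
\end{theorem}

\begin{proof}
The tensor product is commutative. So Lemmas \ref{3.4} and \ref{3.5} and Proposition \ref{3.2} give
$$\Phi_l(E)\ot\Phi_{l'}(E')\equiv\Phi_1(E\ot E')\ot L_l\ot L_{l'}\equiv\oplus_{j\in I}\Phi_{l+l'-1-2j}(E\ot E')[j].$$
Comparing block components, we get $F_j(E,E')\equiv E\ot E'$. By Lemma \ref{3.3}, the free parts of these two modules
have the same character. This finishes the $\ZZ$-graded case.

In the $\ZZ_2$-graded case, we must still tell $\La$ from $\La[1]$. We may assume that $E$ and $E'$ are indecomposable.
If $E$ is free, both modules split along a composition series of $E'$. So we may take $E'$ simple, and then $E$ and $E'$
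are gradable by $\ZZ$. The same applies if $E'$ is free. If neither is free, $\rad E$ and $\rad E'$ induce
filtrations of $F_j(E,E')$ and $E\ot E'$ with three semisimple layers. The two top layers lie in one and the same parity.
Since $\xi\zeta$ kills the lower layers, all free summands of both modules are generated in that parity.
Hence $F_j(E,E')\cong E\ot E'$.
\end{proof}

\section{\bf Indecomposable modules}\label{s4}

In this section, we return to $\MM(\CC,X)$. We build its modules from graded modules and objects of $\CC$,
and show that the construction respects tensor products. Band modules need an extra structure on the object of $\CC$,
which is a variant of de-equivariantization (cf.\ \cite[Section 8.23]{EGNO}).

\subsection{Periodic objects}\label{s4.1}

A {\it periodic object} is an object $T\in\CC$ of weight in $\mu_n$, together with an isomorphism $\tau:ZT\ra T$.
Morphisms commute with $\tau$, and we allow direct sums of different weights. The object $X^jT$ is periodic via $1\ot\tau$.
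If $Z^dS\cong S$ for a simple $S$, then every power of $Z^d$ is a summand of $SS^*$. So nonzero periodic objects
exist only when $Z$ has finite order $m$, which we assume in this subsection.

Let $\tau^{(i)}:Z^iT\ra T$ be the $i$-th iterate of $\tau$. Let $S$ be a simple object of weight in $\mu_n$ whose orbit under $Z$ has $d$
elements, and fix an isomorphism $Z^dS\cong S$. Then $d$ divides $m$, and $\tau^{(d)}$ induces an automorphism of $\Hom(S,T)$,
which we call the {\it holonomy}. This identifies the periodic objects supported on the orbit with the finite dimensional vector spaces carrying
an automorphism. In particular, the simple ones are
$$T(S,h)=S\oplus ZS\oplus\cdots\oplus Z^{d-1}S,\qquad\text{with holonomy }h\in k^\times.$$
If $(T',\tau')$ is periodic, then $ST'$ is periodic via $(1\ot\tau')(c_{Z,S}\ot1)$.
So a product $TT'$ of two periodic objects has two periodic structures,
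$$\tau_1=\tau\ot1,\qquad \tau_2=(1\ot\tau')(c_{Z,T}\ot1).$$
For $\rho\in k^\times$, let $(TT')_\rho$ be the kernel of $\tau_2\tau_1^{-1}-\rho$.

\begin{lemma}\label{4.1}
Let $T$ and $T'$ be simple periodic objects. Then $TT'=\oplus_\rho(TT')_\rho$, and each $(TT')_\rho$ is a semisimple
periodic object via $\tau_1$. The periodic object $ST'$ is also semisimple.
\end{lemma}

\begin{proof}
Fix an isomorphism $\iota:Z^m\ra{\bf 1}$. Naturality and $c_{Z^m,Z}=1$ give $\iota\ot1_Z=1_Z\ot\iota$.
Hence $\tau^{(m)}(\iota\ot1)^{-1}$ is an automorphism of any periodic object. By Schur's lemma, it is a scalar
on $T$ and on $T'$. Conversely, if it is a scalar, then the $(m/d)$-th power of each holonomy is a scalar.
As $m\neq0$ in $k$, the holonomy is then diagonalizable, and the object is semisimple. By naturality of the braiding, this criterion applies
to $ST'$ and to both structures on $TT'$.

Since $c_{Z,Z}=1$, we have $\tau_1(1_Z\ot\tau_2)=\tau_2(1_Z\ot\tau_1)$. So $\tau_2\tau_1^{-1}$ is an automorphism of
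$(TT',\tau_1)$. Its $m$-th power is $\tau_2^{(m)}(\tau_1^{(m)})^{-1}$, a nonzero scalar. Hence it is diagonalizable.
\end{proof}

\subsection{From graded modules to modules}\label{s4.2}

Let $W$ be a $\ZZ$-graded module and $S\in\CC$, both of weight $\la$. Put
$$W\circ S=\oplus_{i\in\ZZ}W_i\ot X^iS,$$
with $x$ and $y$ induced by those of $W$. By \eqref{e3.1}, this is a module. If $W$ is $\ZZ_n$-graded and $T$ is periodic,
we define $W\circ T$ by the same formula, identifying the $(i+n)$-th summand with the $i$-th one through
$1\ot\tau:X^iZT\ra X^iT$. Thus $W\circ T=\oplus_{i=0}^{n-1}W_i\ot X^iT$. The two definitions agree when the grading of
$W$ comes from a $\ZZ$-grading. Both constructions are exact in $W$, and $W[j]\circ S\cong W\circ X^jS$; likewise for $T$.

For $\ZZ_n$-graded $W$, let $W^\rho$ be obtained by multiplying $x|_{W_{n-1}}$ by $\rho$ and $y|_{W_0}$ by $\rho^{-1}$.

\begin{lemma}\label{4.2}
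Let $T$ and $T'$ be simple periodic objects. Then
\begin{align*}
(W\circ S)\ot(W'\circ S')&\cong(W\ot W')\circ SS',\\
(W\circ S)\ot(W'\circ T')&\cong(W\ot W')\circ ST',\\
(W\circ T)\ot(W'\circ T')&\cong\oplus_\rho(W\ot W'^\rho)\circ(TT')_\rho.
\end{align*}
In the second line, $\la\in\mu_n$ and the grading of $W$ is reduced modulo $n$ on the right.
\end{lemma}

\begin{proof}
Identify $X^iSX^jS'$ with $X^{i+j}SS'$ through $c_{X^j,S}^{-1}$. The terms $x\ot1$ and $y\ot1$ of \eqref{e2.2}
become those of \eqref{e3.2}. For the other two terms, we have
$$c_{X,X^iS}=q^i(1\ot c_{X,S}),\qquad c_{X^iS,X}=\la q^i(1\ot c_{X,S}^{-1}).$$
The factors $c_{X,S}^{\pm1}$ are absorbed by the identification, since $c_{X^{j+1},S}=(c_{X,S}\ot1)(1\ot c_{X^j,S})$.
The scalars $q^i$ and $\la q^i$ remain, as in \eqref{e3.2}. This proves the first line.

For periodic objects, do the same for all $(i,j)\in\ZZ^2$. By the hexagon axiom, the identification of $(i,j+n)$ with $(i,j)$ becomes
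$1\ot\tau_2$. This gives the second line. By naturality and $c_{X^j,Z}=1$, the identification of $(i+n,j)$ with $(i,j)$ becomes
$1\ot\tau_1$. On $(TT')_\rho$ we have $\tau_2=\rho\tau_1$. Choose representatives with $0\<j<n$.
Then the only differences from $(W\ot W')\circ(TT')_\rho$ are a factor $\rho$ when $x$ acts on $W'_{n-1}$, and a factor $\rho^{-1}$
when $y$ acts on $W'_0$. This gives the third line.
\end{proof}

For $S$ of weight $\la$, put $L(S)=L(\la)\circ S$ and $P(S)=P(\la)\circ S$. If $\la$ is regular, put
$\Phi(E,S)=\Phi_{\ell(\la)}(E)\circ S$. Define $\Phi(E,T)$ in the same way for periodic $T$ and $\ZZ_2$-graded $E$.
We extend these definitions additively in $S$ and $T$. Then $\Phi(E[r],S)\cong\Phi(E,\s^rS)$, and likewise for $T$. Finally, put
$$N_s^\pm(S)=\Phi(E_s^\pm,S),\qquad B_s(T)=\Phi(E_s(1),T).$$
For $D(H_\mu)$ with $G$ abelian, the next theorem recovers the classification in \cite{SCZ2}.

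\begin{theorem}\label{4.3}
Every indecomposable module is isomorphic to exactly one of the following.\\
$(1)$ Projective modules: $P(S)$, where $S$ is simple.\\
$(2)$ String modules: $\O^bL(S)=\Phi(\O^bk,S)$ and $N_s^\pm(S)$, where $S$ is regular and simple, $b\in\ZZ$ and $s\>1$.\\
$(3)$ Band modules: $B_s(T)$, where $T$ is a regular simple periodic object and $s\>1$.
\end{theorem}

\begin{proof}
Let $S$ be simple of weight $\la$. For a module $M$, put $M^S=\oplus_{i\in\ZZ}\Hom(X^iS,M)$. The rules $xf=x\circ(1_X\ot f)$ and
$1_X\ot yf=y\circ f$ make it a graded module of weight $\la$, possibly of infinite dimension. The functor $M\mapsto M^S$ is
exact, and $\Hom(W\circ S,M)=\Hom(W,M^S)$. Hence $P(S)$ is projective. Moreover,
$(W'\circ S')^S\cong\oplus_iW'[i]\ot\Hom(X^iS,S')$. Using a projective resolution of $W$, we get
\begin{equation}\label{e4.1}
\Ext^*(W\circ S,W'\circ S')\cong\oplus_i\Ext^*(W,W'[i])\ot\Hom(X^iS,S').
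\end{equation}

The kernel of $y$ on $L(S)$ is $S$, and it generates $L(S)$. Since $y$ is nilpotent, $L(S)$ is simple. It also determines $S$.
If $M\neq0$, some $M^S$ has a simple graded submodule, which gives a nonzero map $L(X^iS)\ra M$.
So the $L(S)$ are all the simple modules. By \eqref{e4.1}, $P(S)$ is the projective cover of $L(S)$. For regular $S$, it has Loewy length three, and
$$\Ext^1(L(S),L(S'))\cong\Hom(\s S,S')\oplus\Hom(\s^{-1}S,S').$$
Each $P(S)$ is injective, and so has simple socle. Hence a non-projective indecomposable module is a quotient of a sum of
modules $P(S)/{\rm soc}\,P(S)$, and has Loewy length at most two.

By \cite[Section X.2]{ARS}, the indecomposable modules of Loewy length two correspond bijectively to the non-simple indecomposable
representations of the separated quiver. Each nontrivial component of this quiver has sources $\s^{2i}S$, sinks $\s^{2i+1}S$ and arrows
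$\s^{2i}S\ra\s^{2i\pm1}S$. It is a line if $Z$ has infinite order, and a cycle with $2d$ vertices otherwise.
The indecomposable representations of such a quiver are of two kinds. The strings are the images of the interval
representations of the line, and they determine the interval up to deck transformations. The bands are the indecomposable
representations of the cycle in which every arrow is invertible.

For a $\ZZ$-graded Kronecker module $E$, \eqref{e3.4} shows that $\Phi(E,S)$ corresponds to the image of $E$ under $r\mapsto\s^rS$.
So (2) lists each string, and each non-projective simple module, once. Composing the arrows of one kind with the inverses of the others
identifies representations having invertible arrows with periodic objects supported on the orbit of $S$. In this way,
$B_s(T(S,h))$ corresponds to $k[\theta]/(\theta-1)^s\ot T(S,h)$ with structure $\theta^{-1}\ot\tau$.
Its holonomy $h\theta^{-d}$ is a single Jordan block of size $s$ with eigenvalue $h$, because $d\neq0$ in $k$. So (3) lists each band once.
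\end{proof}

\section{\bf Tensor product of two indecomposable modules}\label{s5}

In this section, we combine Sections \ref{s3} and \ref{s4}. For a module $M$, let $[M]$ be the object of $\CC$ such that $L([M])$ has the same
composition factors as $M$. Laurent polynomials in $z$ act on sums of regular objects through $z=\s$.
Thus $[\Phi(E,S)]=(\ch E)S$ is given by \eqref{e2.4}, and $[B_s(T)]=s(1+\s)T$.

{\bf Convention}: In a decomposition of $M\ot M'$, the symbol $\Pi$ stands for the projective module $P([M]\diamond[M'])$.

For a $\ZZ_2$-graded $\La$-module $E$, let $E^\rho$ be obtained by multiplying $\xi|_{E_\od}$ by $\rho$ and $\zeta|_{E_\ev}$ by $\rho^{-1}$.
Put $(T*T')_\rho=\oplus_{j\in I}X^j(TT')_\rho$.

\begin{theorem}\label{5.1}
For any simple objects $S,S'\in\CC$, we have $L(S)\ot L(S')\cong L(S*S')\oplus\Pi$. If $S$ and $S'$ are regular, and $T$ and $T'$ are regular
simple periodic objects, then for all suitably graded $\La$-modules $E$ and $E'$,
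\begin{align*}
\Phi(E,S)\ot\Phi(E',S')&\cong\Phi(E\ot E',S*S')\oplus\Pi,\\
\Phi(E,S)\ot\Phi(E',T')&\cong\Phi(E\ot E',S*T')\oplus\Pi,\\
\Phi(E,T)\ot\Phi(E',T')&\cong\big(\oplus_\rho\Phi(E\ot E'^\rho,(T*T')_\rho)\big)\oplus\Pi.
\end{align*}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{4.2} and Proposition \ref{3.2}. For the others, apply Lemma \ref{4.2} and then
Theorem \ref{3.6}, noting that $\Phi_{l'}(E')^\rho=\Phi_{l'}(E'^\rho)$ by \eqref{e3.4}. The summand indexed by $j\in I$ becomes
$\Phi(E\ot E',X^jSS')$, or its periodic analogue. By Proposition \ref{3.2},
$$\Pi(E,E')\circ SS'\cong\oplus_{r,r'}(\dim E_r)(\dim E'_{r'})P(\s^rS\diamond\s^{r'}S')=\Pi.$$
This computation also covers periodic objects. Indeed, $\Pi(E,E'^\rho)=\Pi(E,E')$ is gradable by $\ZZ$, so its image under $-\circ(TT')_\rho$ or $-\circ ST'$
depends only on the underlying object of $\CC$.
\end{proof}

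\subsection{Tensor product of a projective module with a module}\label{s5.1}

\begin{corollary}\label{5.2}
For any simple $S\in\CC$ and any module $M$,
$$P(S)\ot M\cong P(S*[M])\oplus\Pi.$$
\end{corollary}

\begin{proof}
The product splits along a composition series of $M$, so we may take $M=L(S')$. If $S$ and $S'$ are regular, apply
Theorem \ref{5.1} with $E=\La$ and $E'=k$. Otherwise $S*S'=0$, and either $P(S)$ is simple or $L(S')$ is projective.
In both cases the product splits along a composition series of $P(S)$, and the first assertion of Theorem \ref{5.1} applies.
\end{proof}

\subsection{Tensor product of two non-projective modules}\label{s5.2}

\begin{theorem}\label{5.3}
Let $S,S'$ be regular simple objects and $T,T'$ regular simple periodic objects. Let $b,b'\in\ZZ$ and $s,s'\>1$.\\
$(1)$ Two string modules. With $Y=S*S'$,
\begin{align*}
\O^bL(S)\ot\O^{b'}L(S')&\cong\O^{b+b'}L(Y)\oplus P(f_{b,b'}Y)\oplus\Pi,\\
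\O^bL(S)\ot N_s^\pm(S')&\cong N_s^\pm(\s^{\mp b}Y)\oplus P(f_b^\pm p_s^\pm Y)\oplus\Pi,\\
N_s^+(S)\ot N_{s'}^-(S')&\cong P(p_s^+p_{s'}^-Y)\oplus\Pi,
\end{align*}
and, for $s\<s'$,
$$N_s^\pm(S)\ot N_{s'}^\pm(S')\cong N_s^\pm(\s^{\pm1}Y)\oplus N_s^\pm(\s^{\mp2(s'-1)}Y)\oplus P(p_s^\pm p_{s'-1}^\pm Y)\oplus\Pi.$$
$(2)$ A string module and a band module. With $Y=S*T'$,
\begin{align*}
\O^bL(S)\ot B_s(T')&\cong B_s(\s^bY)\oplus P(sf_b^+Y)\oplus\Pi,\\
N_s^\pm(S)\ot B_{s'}(T')&\cong ss'P(Y)\oplus\Pi.
\end{align*}
$(3)$ Two band modules. With $Y=(T*T')_1$, $Y'=\oplus_{\rho\neq1}(T*T')_\rho$ and $s\<s'$,
$$B_s(T)\ot B_{s'}(T')\cong B_s(Y)\oplus B_s(\s Y)\oplus s(s'-1)P(Y)\oplus ss'P(Y')\oplus\Pi.$$
\end{theorem}

\begin{proof}
Insert Lemma \ref{2.2} into Theorem \ref{5.1}, using $\Phi(E[r],Y)\cong\Phi(E,\s^rY)$ and $\Phi(f\La,Y)\cong P(fY)$.
For (3), note that $E_{s'}(1)^\rho\cong E_{s'}(\rho^{-1})$.
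\end{proof}

By Theorem \ref{4.3} and commutativity, Corollary \ref{5.2} and Theorem \ref{5.3} cover every pair of indecomposable modules.
To read off the indecomposable summands, one splits each argument on the right into simple objects, or into simple periodic objects in the case of
$B_s$. Lemma \ref{4.1} guarantees that the latter is possible. Only the semisimple category $\CC$ enters this step. Its fusion rules cannot be
avoided, since $L(S)\ot L(S')\cong L(SS')$ when $S$ and $S'$ have weight $1$.

\begin{corollary}\label{5.4}
These rules decompose all tensor products of finite dimensional $D(H_\mu)$-modules. Suppose that $G$ is abelian, and normalize $T(S,h)$ by
$\tau^{(m)}=h(\iota\ot1)$. Then the simple objects of $\CC$ multiply as the group $G\times\widehat G$, and $S\,T(S',h)\cong T(SS',h)$. Moreover,
$$\big(T(S,h)\,T(S',h')\big)_\rho\cong\begin{cases}T(SS',h),& \rho^m=h'/h,\\ 0,&\text{otherwise.}\end{cases}$$
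\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{2.1}. For abelian $G$, every simple object is invertible, so every orbit has $m$ elements.
The holonomies are then given by the proof of Lemma \ref{4.1}. The map $\tau_2\tau_1^{-1}$ permutes the $m$ summands $Z^iSZ^{-i}S'$ cyclically,
and its $m$-th power is $h'/h$. Hence each $m$-th root of $h'/h$ occurs exactly once as an eigenvalue on $\Hom(SS',T(S,h)T(S',h'))$.
\end{proof}

For non-abelian $G$, two band modules with different holonomies can have a non-projective product.

\begin{example}\label{5.5}
Let ${\rm char}\,k=0$ and $G=\langle a\rangle\times A_4$ with $a^2=1$. Let $\chi(a)=-1$, and let $\chi|_{A_4}$ have order $3$. Then $n=2$ and $m=3$.
Let $S$ be the three dimensional simple $A_4$-module, in degree $1\in G$ and with $a$ acting trivially. It has weight $1$, and $ZS\cong S$.
Choose eigenvectors $e_0,e_1,e_2$ of the Klein four-group that are permuted cyclically by an element of order $3$. For a suitable primitive cube root of
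unity $\omega$, the periodic structures on $S$ are $\tau(e_i)=h\omega^ie_i$ with $h\in k^\times$. Call these periodic objects $T_h$.

On $e_i\ot e_j\in T_hT_{\omega h}$, the map $\tau_2\tau_1^{-1}$ acts as $\omega^{1+j-i}$. So $(T_hT_{\omega h})_1$ is spanned by the
$e_{j+1}\ot e_j$, and $e_{j+1}\ot e_j\mapsto e_{j-1}$ identifies it with $T_{\omega^2h}$. Here $\Pi=0$, and Theorem \ref{5.3}(3) gives
$$B_1(T_h)\ot B_1(T_{\omega h})\cong B_1(T_{\omega^2h})\oplus B_1(\s T_{\omega^2h})\oplus P(S)\oplus P({\bf 1})\oplus P(Z)\oplus P(Z^2).$$
The dimensions are $36=6+6+12+4+4+4$.
\end{example}

\section{\bf Drinfeld doubles of higher rank}\label{s6}

In this section, ${\rm char}\,k=0$. We show that doubles of higher rank are wild, so that one cannot expect to list their indecomposable modules.
Wildness was proved for many pointed Hopf algebras over abelian groups by means of support varieties \cite{FW}, and for the double of the Fomin--Kirillov algebra over
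$S_3$ by direct computation \cite{PV}. Our argument uses only Verma modules, and needs no classification of Nichols algebras.

Let $\CC$ be the category of Yetter--Drinfeld modules over a finite group $G$. Let $0\neq V\in\CC$, and assume that
$B=\mathfrak B(V)=\oplus_jV^{\ot j}/\ker\mathfrak S_j$ is finite dimensional, where $\mathfrak S_j$ is the quantum symmetrizer.
Put $D=D(B\#kG)$. This algebra is defined over $\overline{\mathbb Q}$, so we may take $k=\mathbb C$ when studying its quiver.

As in Subsection \ref{s2.1}, a $D$-module is an object $M\in\CC$ with morphisms $x:VM\ra M$ and $y:M\ra VM$. The $j$-th iterate of $x$ vanishes on
$\ker\mathfrak S_j\ot M$, that of $y$ has image in ${\rm im}\,\mathfrak S_j\ot M$, and
\begin{equation}\label{e6.1}
y\circ x=1-c^2_{V,M}+(1\ot x)(c_{V,V}\ot1)(1\ot y),
\end{equation}
where $c^2_{V,M}=c_{M,V}c_{V,M}$. The Hopf algebra $D$ is $\ZZ$-graded, with $\deg V=1$, and has a triangular decomposition $B\ot D(kG)\ot B^*$.
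For a simple $S\in\CC$ placed in degree $h$, the graded Verma module $\Delta(S)=B\ot S$ has a simple top $L(S)$, and its radical lies in degrees greater than $h$.
Every simple graded module arises in this way, and is determined by its lowest component \cite{HN}. We call $h$ its {\it height}.

\begin{lemma}\label{6.1}
For simple graded $D$-modules $L$ and $L'$, we have $\dim\Ext^1(L,L')=\dim\Ext^1(L',L)$ in the category of graded modules.
\end{lemma}

\begin{proof}
Give $V$ and each graded module $M$ a $G$-invariant Hermitian inner product for which the gradings are orthogonal. Then all braidings are unitary.
The adjoint of $\mathfrak S_j$ is $\mathfrak S_j$ times the inverse of the half twist. Hence ${\rm im}\,\mathfrak S_j=(\ker\mathfrak S_j)^\perp$.

Put $y'=-(c^2_{V,M})^{-1}y$. Using naturality and the identity $c^2_{V,VM}=(c_{V,V}\ot1)(1\ot c^2_{V,M})(c_{V,V}\ot1)$, we can rewrite \eqref{e6.1} as
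$$y'\circ x=1-(c^2_{V,M})^{-1}+(1\ot x)(c_{V,V}^{-1}\ot1)(1\ot y').$$
Up to sign, the $j$-th iterate of $y'$ is that of $y$, followed by the inverses of $c^2_{V^{\ot j},M}$ and of the full twist on $V^{\ot j}$.
Both preserve ${\rm im}\,\mathfrak S_j\ot M$. Taking adjoints, we see that $(M,y'^\dagger,x^\dagger)$ is again a graded module.
Together with $f\mapsto f^\dagger$, this defines a conjugate-linear contravariant functor that is exact and fully faithful.
It preserves the underlying graded object of $\CC$, so it fixes every simple module. Thus it embeds each of the two $\Ext$ spaces into the other.
\end{proof}

\begin{lemma}\label{6.2}
Suppose that $D$ is not wild. Then $V$ is simple, and $\rad\Delta(V)=B\cdot Y$, where the lowest component $Y$ of $\rad\Delta(V)$ is simple in $\CC$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the simple graded modules, with $\dim\Ext^1(L,L')$ edges between $L$ and $L'$.
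Call $L$ {\it short} if the difference between its highest and lowest degrees is less than the top degree of $B$.
If $L$ is short, its Verma module has a nonzero radical. Any simple quotient of that radical is short, is adjacent to $L$, and has greater height.
Starting from the trivial module $N_0$, we get a path $N_0,N_1,N_2,\dots$ of strictly increasing heights. For $i>0$, the duals $N_{-i}=N_i^*$
lie in negative degrees and extend this path in the other direction.

The separated quiver of the graded category covers that of $D$ (cf.\ \cite{GG}). Since $D$ is not wild, each component of the latter is a Dynkin or a Euclidean diagram.
By Lemma \ref{6.1}, our path gives an infinite path in the covering. A finite tree has no infinite connected covering, so the path lies over a cycle.
Hence every $N_i$ has exactly two edges, and the $N_i$ form a whole component of $\Gamma$.

It follows that $\rad\Delta({\bf 1})$ has simple top $N_1$. This radical is generated by its lowest component $V$. So $V$ is simple and $N_1=L(V)$.
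The composition factors of $\rad\Delta(V)$ lie in the same component of $\Gamma$ and have height at least $2$. So they are among the $N_i$ with $i\>2$, and the top of
$\rad\Delta(V)$ is $N_2$. Among these modules, $N_2$ has the least height. Hence $Y$ maps onto the lowest component of the top, and so it generates $\rad\Delta(V)$.
Since the top is simple, so is $Y$. Finally, $yY=0$ gives $D\cdot Y=B\cdot Y$.
\end{proof}

\begin{theorem}\label{6.3}
Let $H$ be a cocycle deformation of the finite dimensional Hopf algebra $\mathfrak B(V)\#kG$, where $V\neq0$.
Then $D(H)$ is tame if $\dim V=1$, and wild if $\dim V\>2$.
\end{theorem}

\begin{proof}
Cocycle deformation preserves the tensor category of comodules, so ${\rm mod}\,D(H)\simeq{\rm mod}\,D$. If $\dim V=1$, then $D$ is tame by Theorem \ref{4.3}.
Now suppose that $D$ is not wild. We show that $\dim V=1$. Let $Y\subseteq B_j\ot V$ be as in Lemma \ref{6.2}, where $j\>1$.

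Choose $g\in G$ and $0\neq v\in V_g$ with $gv=qv$ for some scalar $q$. As $\dim B<\infty$, this $q$ is a root of unity of some order $n\>2$, and $v^n=0$ in $B$.
Let $\varphi$ be a linear form on $V$ with $\varphi(v)=1$ whose kernel is $G$-graded and stable under $g$. Then $(\varphi\ot\varphi)c_{V,V}=q(\varphi\ot\varphi)$.
So $\varphi^{\ot i}\mathfrak S_i=(1)_q\cdots(i)_q\,\varphi^{\ot i}$. Hence, for $i<n$, the form $\varphi^{\ot(i+1)}$ induces a form $\varphi_i$ on $B_i\ot V$.
By \eqref{e6.1} and induction on $i$,
\begin{equation}\label{e6.2}
(\varphi\ot\varphi_{i-1})\circ y=(i)_q(1-q^{i+1})\varphi_i,\qquad 1\<i<n.
\end{equation}

Let $K$ be the kernel of the multiplication $B\ot V\ra B$. This is a nonzero module map $\Delta(V)\ra\Delta({\bf 1})$, so $K\subseteq\rad\Delta(V)=B\cdot Y$.
Now $v^{n-1}\ot v\in K$ and $\varphi_{n-1}(v^{n-1}\ot v)=1$. Hence $j\<n-1$ and $\varphi_j(Y)\neq0$. Since $yY=0$, \eqref{e6.2} forces $j=n-1$.
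Thus $v^{n-1}\ot v\in Y$. As $Y$ is simple, it is spanned by the $G$-translates of this element, and $K=B\cdot Y$.
By induction on the degree, this means that $B$ is the quotient of the tensor algebra of $V$ by the relations
\begin{equation}\label{e6.3}
(g'v)^n=0,\qquad g'\in G.
\end{equation}

Each relation involves only one $G$-homogeneous component of $V$. If $g$ were not central, $B$ would be a free product of at least two algebras of dimension
greater than one, and so would be infinite dimensional. Hence $g$ is central, $V=V_g$, and $c_{V,V}$ is $q$ times the flip.

If $n=2$, then $Y$ contains the kernel of $y=1-c_{V,V}^2$ on $V\ot V$, which is all of $V\ot V$. So $V\ot V$ is simple. Then the flip is a scalar, and $\dim V=1$.
Finally, suppose that $n\>3$ and $\dim V\>2$. Map $V$ onto the span of the $3\times3$ matrices $e_{12}+e_{23}$ and $e_{21}-e_{32}$.
Every matrix in this span has cube zero, so by \eqref{e6.3} we get a representation of $B$. The product of the two matrices is $e_{11}-e_{22}$, which is not nilpotent.
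This is impossible, because the augmentation ideal of $B$ is nilpotent.
\end{proof}

\begin{corollary}\label{6.4}
Let $H$ be a finite dimensional non-semisimple pointed Hopf algebra whose group of group-like elements is abelian. Then either $D(H)$ is wild, or $H$ has rank one and
all tensor products of $D(H)$-modules are given by Corollary \ref{5.4}.
\end{corollary}

\begin{proof}
Angiono and Garc\'{\i}a Iglesias \cite[Theorem 1.1]{AG} proved that such an $H$ is a cocycle deformation of ${\rm gr}\,H\cong\mathfrak B(V)\#kG$, where $V$ is its
infinitesimal braiding. Now apply Theorem \ref{6.3}.
\end{proof}

\end{document}
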